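\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Lat}{\mathbb L}
\newcommand{\Hh}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\tS}{\widetilde S}
\newcommand{\tR}{\widetilde R}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm d}

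\title[Two spectra of radial Dirac operators]
{Two-Spectra Uniqueness and Its Failure\\ for Radial Dirac Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the recovery of the two-component potential of a radial Dirac
operator on $(0,1)$ from its spectra for two angular momenta
$0\le k_1<k_2$, under the boundary condition
$Z_1(1)\sin\beta+Z_2(1)\cos\beta=0$. Modulo a compact operator, the
linearized spectral map is lattice Fourier sampling composed with rational
multipliers of a Hardy space. This determines its index. A monotonicity
formula in the angular momentum controls its kernel.

For odd $k_2-k_1$ we decide local uniqueness at zero in $L^2$ for every
$\beta$. It holds whenever $\sin2\beta\ne0$. This includes the MIT bag
model, where the known case was $(k_1,k_2)=(0,1)$. Under $Z_2(1)=0$ it
holds only for consecutive angular momenta: for every larger odd difference
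there are arbitrarily small distinct potentials with the same two spectra.

For even $k_2-k_1$ the spectra collide asymptotically and the linearization
never has closed range. Divided differences nevertheless give uniqueness,
for every $\beta$, among potentials that are small in $L^2(x^{-2}dx)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p,q\in L^2(0,1)$ be real, let $k\ge0$ be an integer, and let
$0\le\beta<\pi$. The \emph{radial Dirac operator}, or singular AKNS
operator, with angular momentum $k$ is
\begin{equation}\label{eq:operator}
 H_kZ=\begin{pmatrix}0&-1\\1&0\end{pmatrix}Z'
 +\begin{pmatrix}-q&p-k/x\\p-k/x&q\end{pmatrix}Z,
\end{equation}
with the boundary conditions
\begin{equation}\label{eq:bc}
 Z_2(0)=0,\qquad Z_1(1)\sin\beta+Z_2(1)\cos\beta=0.
\end{equation}
The MIT bag condition is $Z_1(1)=\pm Z_2(1)$. One spectrum does not
determine $(p,q)$. Gobin, Gr\'ebert, Helffer and Nicoleau ask whether the
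spectra for two distinct angular momenta do, for $\beta=0$ in
\cite{GGHNakns} and for the bag condition in \cite{GGHNbag}.

Throughout, $0\le k_1<k_2$ and $d=k_2-k_1$. We say that \emph{local
uniqueness} holds if the spectra of $H_{k_1}$ and $H_{k_2}$ distinguish all
potentials in some neighborhood of zero in $L^2(0,1)^2$. Our main result,
Theorem~\ref{thm:odd}, is that for odd $d$
\begin{equation}\label{eq:criterion}
 \text{local uniqueness}\quad\Longleftrightarrow\quad
 \sin2\beta\ne0\ \text{ or }\ (\beta,d)=(0,1).
\end{equation}
Thus the local question for the bag model has a positive answer for every
pair with odd difference. For $\beta=0$ the general question has a negative
answer, even locally. If $d\ge3$ is odd, there are arbitrarily small
$q\ne0$ such that $(0,q)$ and $(0,-q)$ have the same two spectra.

The method comes from the work of Krishtal, Mashreghi and Miller on
dynamical frames \cite{KMM}. They use a Hardy model to identify a synthesis
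operator, modulo compact operators, with that of projected exponentials.
Closed range and index are read off from the exponentials, completeness is
proved separately, and colliding nodes are replaced by divided differences.
Their theorems do not apply to \eqref{eq:operator} as stated, so we prove
the reduction needed here. For the differential $D_k$ of one spectrum at the
zero potential, it reads
\begin{equation}\label{eq:intro-reduction}
 D_k=V_k\Pi_kT_k+K_k,\qquad K_k\ \text{compact}.
\end{equation}
Here $T_k$ is a pair of Hardy multipliers, $\Pi_k$ is an orthogonal
projection, and $V_k$ takes all but $k$ Fourier coefficients. One multiplier
expands and the other contracts. For $\beta=0$ and odd $d$, this imbalance
gives the $q$-component the index $(d-1)/2$, which produces the
counterexamples. When $\sin2\beta\ne0$, the boundary condition couples the
components, and Theorem~\ref{thm:complete} shows that the linearization is
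injective for every pair.

A second set of results concerns even $d$. The two spectra then approach
the same lattice, and the linearization has nonclosed range
(Proposition~\ref{prop:nonclosed}). After divided differences are taken,
the spectra do distinguish all potentials for which
$\|p/x\|_2+\|q/x\|_2$ is small (Theorem~\ref{thm:even}). We do not decide
local uniqueness in unweighted $L^2$ for even $d$ and $\beta\ne\pi/2$, or
global uniqueness in the bag model.

Problems with two angular momenta were studied for radial Schr\"odinger
operators by Carlson and Shubin \cite{CS}, who proved a
finite-dimensionality theorem for odd differences, and then in
\cite{RS,GGHNschr}. The one-spectrum theory of \eqref{eq:operator} and the
operators $T_k$ are due to Serier \cite{Serier}, following \cite{GR,RS}.
The closest results are those of \cite{GGHNbag}, where the spectral map of
the bag model is shown to be a local diffeomorphism for $(0,1)$, and of
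\cite{GGHNakns}, which treats particular pairs with $\beta=0$. We quote the
scope of the latter paper from memory: it asserts local uniqueness for
$(0,1)$, $(1,2)$ and $(0,3)$, and leaves closedness of the range for $(0,2)$
open. Criterion \eqref{eq:criterion} agrees with the first two cases and is
incompatible with the third in $L^2$. For that reason
Example~\ref{ex:03} constructs a null direction for $(0,3)$ by a second
argument that uses no index theory.

Section~\ref{sec:model} proves \eqref{eq:intro-reduction} and computes the
indices. Section~\ref{sec:complete} treats completeness.
Sections~\ref{sec:odd} and~\ref{sec:even} contain the nonlinear results for
odd and even differences, and Section~\ref{sec:examples} gives examples.

\section{The Hardy model and compact Fredholm reduction}\label{sec:model}

\subsection{The spectral map}

Regard $\Hh=L^2((0,1);\C)$ as a \emph{real} Hilbert space. Put
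$\psi=Z_1-iZ_2$ and $w=w_1+iw_2=-p+iq$. For real $\lambda$ and $Z$, the
eigenvalue problem becomes
\begin{equation}\label{eq:psi}
 \psi'=i\lambda\psi+(k/x+w)\overline\psi,\qquad \psi(1)\in e^{i\beta}\R.
\end{equation}
Its eigenfunctions form an orthogonal basis of $\Hh$.

Let $v_j(z)=\sqrt{\pi z/2}\,J_{j+1/2}(z)$, continued as an entire function,
and set $E_k=v_{k-1}+iv_k$. The free regular solution is
$\lambda^{-k}E_k(\lambda x)$. We have
$E_k=a_k^+e^{iz}+a_k^-e^{-iz}$, where $a_k^\pm$ are polynomials in $1/z$ of
degree at most $k$, and
\begin{equation}\label{eq:E}
 E_k(z)=e^{i\varphi}+\frac{ik}{2z}e^{-i\varphi}+O(z^{-2}),\qquad
 \varphi=z-\frac{k\pi}2+\frac{k^2}{2z},
\end{equation}
as $z\to\pm\infty$. Hence the large free eigenvalues are
\begin{equation}\label{eq:free}
 \mu-\frac{k^2+k\cos2\beta}{2\mu}+O(\mu^{-2}),\qquad
 \mu\in\Lat_k:=\beta+\frac{k\pi}2+\pi\Z.
\end{equation}

We use the following facts about the direct problem; see \cite{Serier}.

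\begin{proposition}\label{prop:direct}
Let $\psi_k(x,\lambda;w)$ be the solution obtained from
$\lambda^{-k}E_k(\lambda x)$ by Volterra iteration. Then $|\psi_k|\le Cx^k$
for $|\lambda x|\le1$, uniformly for $w$ in bounded sets. The function
$\chi_k(\lambda;w)=\Im(e^{-i\beta}\psi_k(1,\lambda;w))$ extends to an entire
function of $(\lambda,w_1,w_2)$, of exponential type in $\lambda$. Its zeros
are simple and are the eigenvalues. They can be listed increasingly so that
\[
 \lambda_{k,n}(w)=\beta+n\pi\pm k\pi/2+o(1),\qquad n\to\pm\infty.
\]
The map $\Lambda_k(w)=(\lambda_{k,n}(w)-\lambda_{k,n}(0))_{n\in\Z}$ is
real-analytic from $\Hh$ to $\ell^2(\Z;\R)$. Its differential at zero is
\begin{equation}\label{eq:differential}
 (D_kw)_n=-\Im\int_0^1w\,\overline{\psi_{k,n}}^{\,2}\dd x,
\end{equation}
where $\psi_{k,n}$ are the normalized free eigenfunctions.
\end{proposition}

Write $\Lambda=(\Lambda_{k_1},\Lambda_{k_2})$ and $D=(D_{k_1},D_{k_2})$. The
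asymptotics fix the labels, so two potentials have the same two spectra
exactly when they have the same image under $\Lambda$.

\subsection{Hardy multipliers}

Define
\[
 F_k(\lambda)=\Im\int_0^1w(x)\,\overline{E_k(\lambda x)}^{\,2}\dd x
 =F_k^1(\lambda)+F_k^2(\lambda),
\]
where $F_k^r$ is the contribution of $w_r$. The kernels of $F_k^1$ and
$F_k^2$ are $-2v_{k-1}v_k$ and $v_{k-1}^2-v_k^2$, so $F_k^1$ is odd and
$F_k^2$ is even. Put $\vartheta=\lambda\,d/d\lambda$. The relations
$v_{j-1}'=jv_{j-1}/z-v_j$ and $v_j'=v_{j-1}-jv_j/z$ give
\begin{equation}\label{eq:ladder}
 (\vartheta+2j+r)F_{j+1}^r=(2j+2-r-\vartheta)F_j^r,\qquad r=1,2.
\end{equation}
Let
\[
 C_bg(x)=x^{b-1}\int_x^1g(t)t^{-b}\dd t,\qquad
 T_k^r=\prod_{j=0}^{k-1}\bigl((4j+2)C_{2j+r}-I\bigr),
\]
and set $T_kw=T_k^1w_1+iT_k^2w_2$. The next lemma shows how differently the
two components behave.

\begin{lemma}\label{lem:hardy}
The operator $T_k$ is bounded and injective, and
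\begin{equation}\label{eq:fourier}
 F_k(\lambda)=\Im\int_0^1(T_kw)(x)e^{-2i\lambda x}\dd x.
\end{equation}
The operators
$M^r=\frac12\bigl((-1)^{k_1}T_{k_1}^r+(-1)^{k_2}T_{k_2}^r\bigr)$ are
Fredholm, with
\[
 \ind M^1=-k_2,\qquad \ind M^2=-k_1.
\]
\end{lemma}

\begin{proof}
Integrating \eqref{eq:ladder} from the origin yields
\[
 F_{j+1}^r(\lambda)=-F_j^r(\lambda)
 +(4j+2)\int_0^1F_j^r(t\lambda)t^{2j+r-1}\dd t,
\]
and \eqref{eq:fourier} follows by induction. The transform
$g\mapsto\int_0^1g(x)x^{z-1/2}\dd x$ identifies $L^2(0,1)$ with the Hardy
space of $\Re z>0$. It turns $C_b$ into multiplication by $(z+b-1/2)^{-1}$.
Thus $T_k^1$ and $T_k^2$ are multiplication by
\[
 \tau_k^1(z)=\prod_{j<k}\frac{2j+\frac32-z}{2j+\frac12+z},\qquad
 \tau_k^2(z)=\prod_{j<k}\frac{2j+\frac12-z}{2j+\frac32+z}.
\]
Each is bounded and has $k$ zeros in the half-plane. On the imaginary axis,
the factors of $\tau_k^1$ have modulus greater than one and those of
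$\tau_k^2$ have modulus less than one.

Put $\rho^r=(-1)^d\tau_{k_2}^r/\tau_{k_1}^r$, so that $\rho^r(\infty)=1$. Up
to constants, the symbols of $M^1$ and $M^2$ are
$\tau_{k_2}^1(1+1/\rho^1)$ and $\tau_{k_1}^2(1+\rho^2)$. Both expressions in
parentheses have positive real part on the axis, including infinity. By the
argument principle, the symbols have $k_2$ and $k_1$ zeros in the
half-plane. The multiplication operators are therefore injective, with
closed ranges of these codimensions. Since $M^r$ commutes with conjugation,
its index on real functions is the same.
\end{proof}

\subsection{Reduction to exponentials}

Let $Jg(x)=e^{2i\beta}\overline{g(1-x)}$. This is an isometric involution of
$\Hh$, so $\Pi_k=\frac12(I-(-1)^kJ)$ is an orthogonal projection. For
$\mu\in\Lat_k$, the substitution $x\mapsto1-x$ gives
\begin{equation}\label{eq:lattice}
 \Im\int_0^1ge^{-2i\mu x}\dd x=-i\int_0^1(\Pi_kg)e^{-2i\mu x}\dd x.
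\end{equation}
By Parseval's identity, these coefficients map $\Ran\Pi_k$ isometrically
onto $\ell^2(\Lat_k;\R)$. For $\beta=0$ we also consider
\[
 D^+q=\bigl((D_k(iq))_n\bigr)_{k\in\{k_1,k_2\},\,n\ge0},
 \qquad q\in L^2((0,1);\R).
\]

\begin{theorem}\label{thm:index}
Identity \eqref{eq:intro-reduction} holds with a bounded surjection
$V_k:\Ran\Pi_k\to\ell^2(\Z;\R)$ whose kernel has dimension $k$. If $d$ is
odd, then $D$ is Fredholm of index zero. If also $\beta=0$, then $D^+$ is
Fredholm and
\begin{equation}\label{eq:index}
 \ind D^+=(d-1)/2.
\end{equation}
\end{theorem}

\begin{proof}
Put $\mu_n=\beta+n\pi+k\pi/2$ for $n\ge0$ and $\mu_n=\beta+n\pi-k\pi/2$ for
$n<0$. This list omits $k$ points of $\Lat_k$. Define
$(V_kg)_n=-\Im\int ge^{-2i\mu_nx}$. By \eqref{eq:E} and \eqref{eq:free},
\[
 \lambda_{k,n}(0)=\mu_n+O(1/|n|),\qquad
 \|E_k(\lambda_{k,n}(0)\,\cdot)\|^2=1+O(\log|n|/|n|).
\]
In view of \eqref{eq:differential}, \eqref{eq:fourier} and
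\eqref{eq:lattice}, the $n$th row of $D_k-V_k\Pi_kT_k$ has norm
$O(\log|n|/|n|)$. The difference is therefore Hilbert--Schmidt.

Let $d$ be odd. Then $\Pi_{k_1}+\Pi_{k_2}=I$. Modulo a compact operator, $D$
is thus the operator
\[
 A=(-1)^{k_1}\Pi_{k_1}T_{k_1}+(-1)^{k_2}\Pi_{k_2}T_{k_2}=M+JN
\]
followed by a surjection of index $k_1+k_2$. Here $M=M^1\oplus M^2$ and
$N=-\frac12(T_{k_1}+T_{k_2})$. On each component, $M-I$ and $N$ are
polynomials in the $C_b$ without constant term.

The operator $C_b-1_{(0,1/2)}C_b1_{(0,1/2)}$ has a bounded kernel, and $J$
exchanges the halves of $(0,1)$. Hence $(M-I)JN$ and $NJN$ are compact. In
the Calkin algebra we get $A=M(I+JN)$, and $I+tJN$ has inverse $I-tJN$ for
$0\le t\le1$. Consequently $\ind A=\ind M=-k_1-k_2$, and $\ind D=0$.

For $\beta=0$, all these operators on $\Hh$ preserve purely imaginary
functions. On that subspace $A$ has index $\ind M^2=-k_1$. The functions
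$i\cos2\mu x$ with $0\le\mu\in\Lat_k$ form an orthogonal basis of the purely
imaginary part of $\Ran\Pi_k$. The list $(\mu_n)_{n\ge0}$ omits
$\lfloor k/2\rfloor$ of these frequencies. Therefore
\[
 \ind D^+=-k_1+\lfloor k_1/2\rfloor+\lfloor k_2/2\rfloor=(d-1)/2.\qedhere
\]
\end{proof}

\section{Completeness of the squared eigenfunctions}\label{sec:complete}

\subsection{Legendre kernels}

We first turn $D_kw=0$ into a pointwise condition. We use linearized
transformation kernels. For Bessel operators, kernels built from Legendre
functions go back to Volk \cite{Volk}; see also \cite{Holz}.

On the triangle $0\le y\le x\le1$, put $\xi=(x+y)/2$ and $\eta=(x-y)/2$. Let
$P_j$ be the Legendre polynomials. For real $g\in C_c^\infty(0,1)$, define
\[
 m_j=\int_\eta^\xi P_j(z)\,(tg(t))'\dd t,\qquad
 z=1-\frac{2\eta^2(\xi^2-t^2)}{t^2(\xi^2-\eta^2)},\qquad j\ge0,
\]
and $m_{-1}=\xi g(\xi)+\eta g(\eta)$. The variable $z$ runs from $-1$ to
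$1$. Set
\[
 S_k[g]=\frac{m_k+m_{k-1}}{2\xi},\qquad R_k[g]=\frac{m_k-m_{k-1}}{2\eta}.
\]
The functions $S_k[g]$ and $R_k[g]/\eta$ are smooth on the closed triangle
and vanish near $x=0$; near $y=0$, substitute $t=\eta+\sigma y$ to see this.
On the diagonal, $S_k[g]=g(x)$. For $k\ge1$ both functions vanish on $y=0$,
while $S_0[g]=g(\xi)$ and $R_0[g]=-g(\eta)$.

We have $xy\,z_\eta=-2\xi^2(1-z)/\eta$ and $xy\,z_\xi=-2\eta^2(1+z)/\xi$.
Together with
\[
 (1\mp z)(P_k\pm P_{k-1})'=\mp k(P_k\mp P_{k-1}),
\]
these formulas give
\begin{equation}\label{eq:pde}
 \partial_\eta S_k[g]=\frac{2k\xi}{xy}R_k[g],\qquad
 \partial_\xi R_k[g]=-\frac{2k\eta}{xy}S_k[g].
\end{equation}
No endpoint terms occur, since $P_k\pm P_{k-1}$ vanishes at $\mp1$.

For $w\in C_c^\infty(0,1)$, write
\[
 S_k=S_k[w_2],\quad R_k=R_k[w_2],\quad
 \tS_k=\frac{S_k[xw_1]}{\xi},\quad \tR_k=-\frac{R_k[xw_1]}{\eta},
\]
and put $\cS_k=\tS_k+iS_k$ and $\cR_k=\tR_k+iR_k$. Then $\cS_k(x,x)=w(x)$,
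and \eqref{eq:pde} becomes
\begin{equation}\label{eq:cpde}
 (\partial_x-\partial_y)\cS_k=\frac kx\cR_k-\frac ky\overline{\cR_k},\qquad
 (\partial_x+\partial_y)\cR_k=\frac kx\cS_k+\frac ky\overline{\cS_k}.
\end{equation}

\begin{lemma}\label{lem:trace}
The traces of $\cS_k$ and $\cR_k$ on $x=1$ extend to bounded operators of
$w\in\Hh$. One has $D_kw=0$ if and only if
\begin{equation}\label{eq:rotation}
 \cR_k=e^{-2i\beta}\cS_k\qquad\text{on }x=1.
\end{equation}
If both traces vanish for some $k$, then $w=0$.
\end{lemma}

\begin{proof}
On $x=1$ we have $z_t=4\xi^2\eta^2/(t^3y)$. Integration by parts gives
\[
 |\cS_k|+|\cR_k|\le|w(\xi)|+|w(\eta)|
 +\frac Cy\int_\eta^\xi\frac{|w(t)|}t\dd t.
\]
Hardy's inequalities at $y=0$ and $y=1$ prove boundedness.

Let $w\in C_c^\infty(0,1)$, let $\psi$ be a free regular solution with real
$\lambda$, and put
\[
 U(x)=\frac12\int_0^x
 \bigl(\overline{\cR_k(x,y)}\psi(y)+\cS_k(x,y)\overline{\psi(y)}\bigr)\dd y.
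\]
In $i\lambda U$, substitute $i\lambda\psi=\psi'-k\overline\psi/y$ and its
conjugate, and integrate by parts. The term at $y=0$ vanishes. Indeed,
$\psi(0)=0$ for $k\ge1$, and for $k=0$ the value $\psi(0)$ is real and
$\overline{\cR_0}=\cS_0$ there. By \eqref{eq:cpde},
\[
 U'=i\lambda U+(k/x)\overline U+w\overline\psi.
\]
It follows that
\begin{equation}\label{eq:green}
 \Im\int_0^1w\overline\psi^{\,2}\dd x=\Im\bigl(U(1)\overline{\psi(1)}\bigr),
\end{equation}
and this identity extends to $w\in\Hh$. For an eigenfunction, its right side
is a nonzero multiple of
$\Im\int_0^1(e^{-i\beta}\cS_k-e^{i\beta}\cR_k)\overline\psi\dd y$.
Completeness of the eigenfunctions proves the equivalence. If both traces
vanish, \eqref{eq:green} gives $F_k\equiv0$, so $w=0$ by
Lemma~\ref{lem:hardy}.
\end{proof}

\subsection{A monotonicity formula}

From now on, the kernels denote their traces on $x=1$ unless stated
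otherwise. Thus $\xi+\eta=1$ and $\xi-\eta=y$. Put $\nu_k=2k+1$ and
$X_k=(m_{k+1}-m_{k-1})/(2\xi\eta)$, formed with $g=w_2$. By definition,
\begin{equation}\label{eq:step}
 S_{k+1}-S_k=\eta X_k,\qquad R_{k+1}+R_k=\xi X_k.
\end{equation}
In particular, $X_k\in L^2(0,1)$. Two quadratic quantities turn out to be
independent of $k$, and a third decreases with $k$.

\begin{lemma}\label{lem:energy}
For $w\in\Hh$,
\begin{align}
 \int_0^1(\xi\tS_k^2+\eta\tR_k^2)\dd y&=2\int_0^1xw_1^2\dd x,\label{eq:cons1}\\
 \int_0^1(S_k\tS_k-R_k\tR_k)\dd y&=2\int_0^1w_1w_2\dd x.\label{eq:cons2}
\end{align}
In the sense of distributions on $0<y<1$,
\begin{equation}\label{eq:ode}
 \xi\eta(2yX_k'+X_k)
 =-\nu_k\bigl(\eta^2(S_{k+1}+S_k)+\xi^2(R_{k+1}-R_k)\bigr).
\end{equation}
The quantity $\mathcal N_k=\int_0^1(\eta S_k^2+\xi R_k^2)\dd y$ satisfies
\begin{equation}\label{eq:monotone}
 \mathcal N_k-\mathcal N_{k+1}=\frac1{2\nu_k}\int_0^1y^2X_k^2\dd y.
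\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trace} we may assume $w\in C_c^\infty(0,1)$ and work on
the triangle. If $\partial_\eta a+\partial_\xi b=0$ and $a=b$ on $y=0$, then
\[
 \int_0^1(a+b)(1,y)\dd y=2\int_0^1a(x,x)\dd x.
\]
By \eqref{eq:pde}, this applies to $(a,b)=(\xi\tS_k^2,\eta\tR_k^2)$ and to
$(S_k\tS_k,-R_k\tR_k)$. We obtain \eqref{eq:cons1} and \eqref{eq:cons2}.

Differentiate the first identity of \eqref{eq:step} in $\eta$ and the second
in $\xi$. Using \eqref{eq:pde} and $xy=\xi^2-\eta^2$, we find
\begin{align*}
 xy\,\partial_\eta X_k&=\nu_k(\xi/\eta)(R_{k+1}-R_k)+\eta X_k,\\
 xy\,\partial_\xi X_k&=-\nu_k(\eta/\xi)(S_{k+1}+S_k)-\xi X_k.
\end{align*}
Since $2\partial_y=\partial_\xi-\partial_\eta$, subtraction gives
\eqref{eq:ode}. Multiplying it by $X_k$ and using \eqref{eq:step}, we get
\begin{equation}\label{eq:pointwise}
 \xi\eta\,(yX_k^2)'
 =-\nu_k\bigl(\eta(S_{k+1}^2-S_k^2)+\xi(R_{k+1}^2-R_k^2)\bigr).
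\end{equation}
As $\xi\eta=(1-y^2)/4$, integration by parts gives \eqref{eq:monotone}.
\end{proof}

When the boundary condition couples the components, it expresses the
decreasing quantity through the two conserved ones.

\begin{theorem}\label{thm:complete}
If $\sin2\beta\ne0$, then $D$ is injective for every pair $k_1<k_2$.
\end{theorem}

\begin{proof}
Let $Dw=0$ and $k\in\{k_1,k_2\}$. By \eqref{eq:rotation}, there is a
function $h$ with $\cS_k=e^{i\beta}h$ and $\cR_k=e^{-i\beta}h$. Hence
\[
 \tS_k^2-R_k^2=\tR_k^2-S_k^2=\cos2\beta\,\Re h^2,\qquad
 S_k\tS_k-R_k\tR_k=\sin2\beta\,\Re h^2.
\]
Since $\xi+\eta=1$, identities \eqref{eq:cons1} and \eqref{eq:cons2} yield
\begin{equation}\label{eq:invariant}
 \mathcal N_k=2\int_0^1xw_1^2\dd x-2\cot2\beta\int_0^1w_1w_2\dd x.
\end{equation}
Thus $\mathcal N_{k_1}=\mathcal N_{k_2}$, and \eqref{eq:monotone} forces
$X_k=0$ for $k_1\le k<k_2$. For these $k$, \eqref{eq:step} and
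\eqref{eq:ode} give
\begin{equation}\label{eq:rigid}
 S_{k+1}=S_k,\qquad R_{k+1}=-R_k,\qquad \xi^2R_k=\eta^2S_k.
\end{equation}
If $d\ge2$, two consecutive instances imply $S_{k_1}=R_{k_1}=0$.

If $d=1$, put $k=k_1$ and rewrite \eqref{eq:rotation} as
\begin{equation}\label{eq:solve}
 \sin2\beta\,\tS_j=\cos2\beta\,S_j-R_j,\qquad
 \sin2\beta\,\tR_j=S_j-\cos2\beta\,R_j,\qquad j=k_1,k_2.
\end{equation}
Applied to $g=xw_1$, identity \eqref{eq:step} says
$\xi^2(\tS_{k+1}-\tS_k)=-\eta^2(\tR_{k+1}+\tR_k)$. Substituting
\eqref{eq:solve} and the first two relations of \eqref{eq:rigid} gives
$\xi^2R_k=-\eta^2S_k$. With the third relation, we again obtain
$S_{k_1}=R_{k_1}=0$.

In both cases \eqref{eq:solve} shows that $\cS_{k_1}=\cR_{k_1}=0$.
Lemma~\ref{lem:trace} gives $w=0$.
\end{proof}

\subsection{Decoupled boundary conditions}

For $\sin2\beta=0$ a kernel may remain. It is small, and decay at the origin
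excludes it.

\begin{proposition}\label{prop:decoupled}
Let $\sin2\beta=0$. Then $\Ker D$ consists of purely imaginary functions and
has dimension at most $d$. It contains no nonzero $w$ with $w/x\in L^2$. If
$(\beta,d)=(0,1)$, then $\Ker D=\{0\}$.
\end{proposition}

\begin{proof}
Let $Dw=0$. Condition \eqref{eq:rotation} splits into two conditions
\[
 R_k[g]=\varrho\,S_k[g],\qquad k=k_1,k_2,
\]
with $(g,\varrho)=(w_2,\pm1)$ and $(g,\varrho)=(xw_1,\mp\eta/\xi)$. In both
cases $\eta/\xi\le|\varrho|\le1$. Form $S_k,R_k,X_k$ with this $g$, and put
\[
 X=(X_k)_{k_1\le k<k_2},\qquad S=S_{k_1},\qquad \epsilon_k=(-1)^{k-k_1}.
\]
Write $O(X)$ for a linear expression in $X$ whose coefficients are smooth on
$(0,1)$ and bounded on each $[\delta,1)$. By \eqref{eq:step},
\[
 S_k=S+\eta\,O(X),\qquad R_k=\epsilon_k\varrho S+O(X).
\]

We claim that $\varrho S=O(X)$. For odd $d$, this is the condition at $k_2$.
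For even $d$, that condition reads
$\sum_k(\epsilon_k\xi+\varrho\eta)X_k=0$. Differentiate it, multiply by
$y\xi\eta$, and use \eqref{eq:ode}. The result is
\[
 \varrho S\sum_{k=k_1}^{k_2-1}
 \nu_k(\xi+\epsilon_k\varrho\eta)(\xi^2-\epsilon_k\eta^2/\varrho)=O(X).
\]
The two factors in parentheses are at least $y$ and $\xi y$, which proves
the claim.

Thus \eqref{eq:ode} is a homogeneous linear system of size $d$ for $X$. If
$X=0$, then $S_{k_1}=R_{k_1}=0$, and Lemma~\ref{lem:trace} applied to $ig$
gives $g=0$. So the possible $g$ span a space of dimension at most $d$.

Let $e=y\sum_kX_k^2/\nu_k$. Summing \eqref{eq:pointwise} gives
\[
 \xi\eta\,e'=-(\eta+\xi\varrho^2)(S_{k_2}^2-S_{k_1}^2).
\]
Here $\eta+\xi\varrho^2\le2|\varrho|$ and $S_{k_2}-S_{k_1}=\eta\,O(X)$. Hence
\begin{equation}\label{eq:gronwall}
 |e'|\le C_\delta\,e\qquad\text{on }[\delta,1).
\end{equation}
When $m_{k+1}-m_{k-1}$ is integrated by parts, the endpoint terms cancel, so
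\[
 |X_k|\le C\eta y^{-1}\int_\eta^\xi|g(t)|t^{-2}\dd t.
\]
If $g/x\in L^2$, this is $O(\eta^{1/2})$ as $y\to1$. Then
\eqref{eq:gronwall} forces $e=0$, and so $g=0$. This always applies to
$g=xw_1$, and it applies to $g=w_2$ when $w/x\in L^2$.

Finally, let $(\beta,d)=(0,1)$, $k=k_1$ and $g=w_2$. Then $R_j=S_j$ for
$j=k,k+1$. By \eqref{eq:step}, equation \eqref{eq:ode} reduces to
$yX_k'=-(k+1)X_k$. Its only solution in $L^2(0,1)$ is zero.
\end{proof}

\section{Odd differences}\label{sec:odd}

Index zero together with completeness gives uniqueness. Positive index
together with a symmetry gives nonuniqueness.

\begin{theorem}\label{thm:odd}
Let $d=k_2-k_1$ be odd.
\begin{enumerate}
\item If $\sin2\beta\ne0$ or $(\beta,d)=(0,1)$, then $\Lambda$ is a
real-analytic diffeomorphism between neighborhoods of zero in $\Hh$ and in
$\ell^2(\Z;\R)^2$.
\item In every other case there are real $q\ne0$, arbitrarily small in
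$L^2$, with $\Lambda(iq)=\Lambda(-iq)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1), $D$ has index zero by Theorem~\ref{thm:index}. It is injective
by Theorem~\ref{thm:complete} or Proposition~\ref{prop:decoupled}. The
inverse function theorem applies.

For (2), Example~\ref{ex:constant} covers $\beta=\pi/2$. Let $\beta=0$ and
$d\ge3$. Conjugating \eqref{eq:psi} shows that
$\lambda_{k,n}(\overline w)=-\lambda_{k,-n}(w)$. Therefore
\[
 \Psi_{k,n}(q)=\lambda_{k,n}(iq)-\lambda_{k,n}(-iq)
\]
satisfies $\Psi_{k,-n}=\Psi_{k,n}$. It is enough to find small nonzero zeros
of $\Psi=(\Psi_{k,n})_{k\in\{k_1,k_2\},\,n\ge0}$. This map is odd and
real-analytic, and its differential at zero is $2D^+$.

Let $P$ be the orthogonal projection onto $\Ran D^+$. For small
$a\in\Ker D^+$, the implicit function theorem gives a unique small
$h(a)\perp\Ker D^+$ with $P\Psi(a+h(a))=0$. The map $h$ is continuous, and
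it is odd by uniqueness. Hence
\[
 a\longmapsto(I-P)\Psi(a+h(a))
\]
is a continuous odd map into $(\Ran D^+)^\perp$. By \eqref{eq:index}, this
space has smaller dimension than $\Ker D^+$. The Borsuk--Ulam theorem gives
a zero $a$ on every small sphere in $\Ker D^+$. Then $q=a+h(a)$ is nonzero
and $\Psi(q)=0$.
\end{proof}

Negative angular momenta also occur in three dimensions. For $k<0$ the
regular solution is asymptotic to a real multiple of $ix^{|k|}$, and the
positive result extends as follows.

\begin{corollary}
Let $\sin2\beta\ne0$. Local uniqueness holds for two negative angular
momenta with odd difference. It also holds for one negative and one
nonnegative angular momentum with even difference, in particular for
$(-k,k)$.
\end{corollary}

\begin{proof}
For $k<0$, the substitution $\psi=i\widetilde\psi$ replaces $(k,w,\beta)$ by
$(|k|,-w,\beta-\pi/2)$. This proves the first assertion.

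For the second, let $k_1\le k_2$ be the two absolute values. The
substitution changes $J$ to $-J$ for one spectrum, so the two projections
are again complementary. The proof of Theorem~\ref{thm:index} applies with
the same $M$ and with $N=\pm\frac12(T_{k_1}-T_{k_2})$, and gives index zero.
If $k_1=k_2$, the two conditions \eqref{eq:rotation} have opposite signs and
force $\cS_{k_1}=\cR_{k_1}=0$. Otherwise $k_2-k_1\ge2$. Since
\eqref{eq:invariant} is unchanged under $\beta\mapsto\beta-\pi/2$, the proof
of Theorem~\ref{thm:complete} for $d\ge2$ gives injectivity.
\end{proof}

\section{Divided differences and colliding spectra}\label{sec:even}

In this section $d$ is even and $\beta$ is arbitrary. The two spectra share
the lattice $\Lat=\Lat_{k_1}$, the projection $\Pi=\Pi_{k_1}$, and the sign
$\varepsilon=(-1)^{k_1}$.

\begin{proposition}\label{prop:nonclosed}
The range of $D$ is not closed.
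\end{proposition}

\begin{proof}
Choose an orthonormal sequence in $\Ker\Pi$ supported in $[1/4,3/4]$. On
functions with this support, $T_{k_j}-\varepsilon I$ is compact. By
\eqref{eq:intro-reduction}, $D$ sends the sequence to zero in norm. By
Section~\ref{sec:complete}, $\Ker D$ is finite-dimensional. Hence $D$ is not
bounded below on $(\Ker D)^\perp$.
\end{proof}

\subsection{Preconditioned data}

Write $w=xf$ with $f=f_1+if_2\in\Hh$. Let $PW$ be the Paley--Wiener space of
exponential type $2$. Differentiation is bounded on $PW$, and restriction to
a separated real sequence is bounded from $PW$ to $\ell^2$.

The general free solution, with $z=\lambda x$, is
\[
 \Phi_k(z)\zeta=\zeta a_k^+(z)e^{iz}+\overline\zeta a_k^-(z)e^{-iz},
 \qquad\zeta\in\C.
\]
For real $|\lambda|\ge1$, write $\lambda^k\psi_k=\Phi_k(\lambda x)\zeta(x)$,
so that $\zeta(0)=1$, and put $b_k(\lambda)=\Im\zeta(1)$. At a free
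eigenvalue, $b_k$ equals $\chi_k$ times a nonzero factor independent of $w$.
The differential of $b_k(\lambda)$ at $w=0$ is $F_k(\lambda)$. The next lemma
shows that the leading part of $b_k$ is the same for both spectra, to all
orders in the potential.

\begin{lemma}\label{lem:expansion}
For $\|f\|\le1$ and $k\in\{k_1,k_2\}$,
\[
 b_k(\lambda)=B(\lambda)+\frac1\lambda\Bigl(B_k(\lambda)-k\int_0^1f_1\Bigr)
 +O\Bigl(\frac1{\lambda^2}
 +\frac1{|\lambda|}\int_0^1\frac{|f|\dd x}{1+|\lambda|x}\Bigr),
\]
where $B$ and $B_k$ are uniformly bounded in $PW$, and $B$ does not depend on
$k$. The same estimate holds for the holomorphic extension to complex
$f_1,f_2$.
\end{lemma}

\begin{proof}
Put $\tau=1/\lambda$. Variation of constants gives
$\zeta'=\Phi_k^{-1}(w\,\overline{\Phi_k\zeta})$. We claim that
\begin{equation}\label{eq:zeta}
 \zeta'=\varepsilon(w-ik^2\tau f)e^{-2i\lambda x}\overline\zeta
 -ik\tau f_1\zeta+O\Bigl(\frac{|\tau f|}{1+|\lambda|x}\Bigr).
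\end{equation}
For $|z|\le1$ we have $\Phi_k^{-1}=O(|z|^{-k})$, because $\det\Phi_k=1$.
Proposition~\ref{prop:direct} then gives $|\zeta'|\le C|w|\le C|\tau f|$, so
every term in \eqref{eq:zeta} has the size of the error. For $|z|\ge1$, the
function $\zeta$ is bounded by Gronwall's inequality, and \eqref{eq:E} gives
\[
 \Phi_k^{-1}u=e^{-i\varphi}\Bigl(u-\frac{ik}{2z}\overline u\Bigr)
 +O(|u|z^{-2}).
\]
Hence $\zeta'=we^{-2i\varphi}\overline\zeta-ikw_1\zeta/z+O(|w|z^{-2})$, which
is \eqref{eq:zeta}.

By Gronwall's inequality, dropping the error in \eqref{eq:zeta} changes
$\zeta(1)$ by at most a constant times its integral. Let
$\phi(x)=\int_0^xf_1$. The remaining equation has terminal value
\[
 e^{-ik\tau\phi(1)}\bigl(1+Y(\lambda;W_\tau)\bigr),\qquad
 W_\tau=\varepsilon(w-ik^2\tau f)e^{2ik\tau\phi},
\]
where $1+Y(\lambda;W)=u(1)$ for the solution of
$u'=We^{-2i\lambda x}\overline u$, $u(0)=1$.

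The $n$th Picard term of $Y(\cdot;W)$ is an integral over
$0<x_n<\dots<x_1<1$ with phase $-2\lambda(x_1-x_2+\cdots)$. Apply
Plancherel's theorem in $x_1$ and Minkowski's inequality in the other
variables. This bounds its $PW$ norm by $C\|W\|^n/(n-1)!$. Therefore
$\tau\mapsto Y(\cdot;W_\tau)$ is smooth with values in $PW$, and its first
two derivatives are bounded for $|\tau|\le1$ and $\|f\|\le1$. Taylor's
formula at $\tau=0$ proves the lemma, with $B=\Im Y(\cdot;\varepsilon w)$.

For complex $f_1,f_2$, read each equation as a $2\times2$ system for the
former real and imaginary parts. The estimates are unchanged.
\end{proof}

For large $|\mu|$ with $\mu\in\Lat$, let $\lambda_j(\mu)$ be the free
eigenvalue \eqref{eq:free} for $k=k_j$. With $s=k_1+k_2$ and $c=\cos2\beta$,
\begin{equation}\label{eq:gap}
 \mu\bigl(\lambda_2(\mu)-\lambda_1(\mu)\bigr)=-\tfrac12d(s+c)+O(1/|\mu|).
\end{equation}
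Let $\mathcal G(f)$ consist of the two sequences
\begin{equation}\label{eq:data}
 b_{k_1}(\lambda_1(\mu)),\qquad
 \mu\bigl[b_{k_2}(\lambda_2(\mu))-b_{k_1}(\lambda_1(\mu))\bigr]
 +d\int_0^1f_1,
\end{equation}
the number $\int_0^1f_1$, and the values of $\chi_{k_1}$ and $\chi_{k_2}$ at
their finitely many remaining free eigenvalues.

\begin{lemma}\label{lem:data}
The map $\mathcal G$ is real-analytic from the open unit ball of $\Hh$ to
$\ell^2$, and $\mathcal G(f)$ is determined by $\Lambda(xf)$.
\end{lemma}

\begin{proof}
Insert Lemma~\ref{lem:expansion} into \eqref{eq:data}. By \eqref{eq:gap},
the contribution of $B$ to the second sequence is a bounded multiple of the
divided difference $[\lambda_1(\mu),\lambda_2(\mu)]B$. This is square
summable because $B'\in PW$. The sequence $\int|f|(1+|\mu|x)^{-1}\dd x$ is
square summable by Hilbert's inequality. Thus $\mathcal G$ is bounded into
$\ell^2$ on the complex unit ball. Its coordinates are holomorphic, so it is
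holomorphic.

The proof of Lemma~\ref{lem:expansion} also gives $\zeta(1)\to1$, whence
\[
 \lambda^k\chi_k(\lambda)=\sin(\lambda-k\pi/2-\beta)+o(1),
 \qquad\lambda\to\pm\infty.
\]
By Hadamard factorization, the spectrum determines $\chi_k$, and hence $b_k$
at the free eigenvalues. Since the second sequence in \eqref{eq:data} tends
to zero, $\int f_1$ is determined too.
\end{proof}

\subsection{Uniqueness in the weighted space}

We now combine the compact reduction of these data with completeness.

\begin{theorem}\label{thm:even}
For every pair $k_1<k_2$ with even difference and every $\beta$, there is
$\delta_0>0$ such that $\Lambda$ is injective on
$\{w:\|w/x\|_2<\delta_0\}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:data}, it suffices to show that $\mathcal G'(0)$ is bounded
below. If $\mathcal G'(0)f=0$, then $D(xf)=0$. Hence $f=0$ by
Theorem~\ref{thm:complete} and Proposition~\ref{prop:decoupled}. If the lower
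bound fails, there is therefore a weakly null sequence of unit vectors $f$
along which $\mathcal G'(0)f\to0$. We suppress its index and write $\approx$
for equality up to a term tending to zero in norm. Compact operators of $f$
are then negligible.

The map $f\mapsto C_b(xf)$ has a bounded kernel, so
$T_{k_1}w\approx\varepsilon w$. The first sequence in \eqref{eq:data} and
\eqref{eq:lattice} give
\begin{equation}\label{eq:first}
 \Pi w\approx0.
\end{equation}
For the second sequence, put
\[
 G(\lambda)=\lambda(F_{k_2}-F_{k_1})(\lambda)+d\int_0^1f_1
 =\Im\int_0^1f(x)\overline{\Gamma(\lambda x)}\dd x,
\]
where $\Gamma(z)=z(E_{k_2}^2-E_{k_1}^2)(z)-id$. By \eqref{eq:E}, the entire
function $\Gamma(z)-i\varepsilon ds\,e^{2iz}$ is a combination of $z^{-j}$
and $z^{-j}e^{\pm2iz}$ with $j\ge1$. It therefore equals
$\int_{-1}^1\gamma(t)e^{2izt}\dd t$ with $\gamma$ piecewise polynomial.
Consequently,
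\[
 G(\lambda)=\Im\int_0^1(Qf)e^{-2i\lambda x}\dd x,\qquad
 Qf=-i\varepsilon ds\,f+Q_0f,
\]
where $Q_0$ is a real-linear integral operator with kernel bounded by
$Ct^{-1}1_{x<t}$. In particular, $Q_0$ is bounded on $\Hh$ and compact into
$L^2(\delta,1)$ for each $\delta>0$.

By \eqref{eq:gap}, the linearized second sequence equals
$G(\mu)-\frac12d(s+c)F_{k_1}'(\mu)$, up to functionals of norm $O(1/|\mu|)$.
So \eqref{eq:lattice} gives
\begin{equation}\label{eq:second}
 \Pi\bigl(Qf+i\varepsilon d(s+c)xw\bigr)\approx0.
\end{equation}
On $(\delta,1-\delta)$ this says $\Pi(i\omega w)\approx0$, where
$\omega(x)=s/x-(s+c)x$. Since $J$ is conjugate-linear, \eqref{eq:first}
turns it into $(\omega(x)+\omega(1-x))w\approx0$. But
\[
 \omega(x)+\omega(1-x)=\frac s{x(1-x)}-s-c\ge3s-1>0.
\]
Thus $w\approx0$ on $(\delta,1-\delta)$. Also
$\|w\|_{L^2(0,\delta)}\le\delta$, and \eqref{eq:first} transfers this bound
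to $(1-\delta,1)$ in the limit. As $\delta$ is arbitrary, $w\approx0$ on
$(0,1)$. It follows that $Qf\approx0$ on $(1/2,1)$. By \eqref{eq:second},
$\Pi Qf\approx0$, so $Qf\approx0$ on the other half as well. Hence
$\|G\|_{L^2(\R)}\to0$.

It remains to prove $\|G\|_{L^2(\R)}\ge c_0\|f\|$ with $c_0>0$. Let
$\Theta(\lambda)=\frac12\Re\int fe^{-2i\lambda x}$. Then
$\|\Theta\|\asymp\|f\|$ and $\lambda F_0=\vartheta\Theta$. Split $G$ and
$\Theta$ into the contributions of $f_r$, $r=1,2$, which have opposite
parities. By \eqref{eq:ladder},
\[
 G^r=\vartheta\bigl(\rho_{k_2}^r(\vartheta)-\rho_{k_1}^r(\vartheta)\bigr)
 \Theta^r,\qquad
 \rho_k^r(\vartheta)=\prod_{j<k}\frac{2j+3-r-\vartheta}{2j+r-1+\vartheta}.
\]
This is meant as a differential identity with denominators cleared. For
$r=1$ the denominator contains the factor $\vartheta$, which removes the
constant in $G$. Both $G^r$ and $\Theta^r$ lie in $L^2(0,\infty)$, so their
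Mellin transforms are related by this multiplier on $\Re\vartheta=-1/2$. On
that line each factor of $\rho_k^r$ has modulus greater than one, so the
multiplier has no zero. Its limit at infinity is $-2\varepsilon ds\ne0$.
Plancherel's theorem gives the lower bound, contradicting $\|f\|=1$.
\end{proof}

\section{Examples at the exceptional boundary conditions}\label{sec:examples}

The first example completes the proof of Theorem~\ref{thm:odd}. It also
shows that Theorem~\ref{thm:even} cannot hold for all $\beta$ without a
weight.

\begin{example}\label{ex:constant}
Let $\beta=\pi/2$, let $p=0$, and let $q$ be constant. Eliminating $Z_2$
shows that the first component of the regular solution is a multiple of
$\omega^{-k}v_{k-1}(\omega x)$, where $\omega^2=\lambda^2-q^2$. The condition
$Z_1(1)=0$ depends only on $q^2$. Thus $(0,q)$ and $(0,-q)$ have the same
spectrum for every $k\ge0$.
\end{example}

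The second example confirms directly the kernel predicted by
\eqref{eq:index} in its first nontrivial case.

\begin{example}\label{ex:03}
For $\beta=0$ and $(k_1,k_2)=(0,3)$, the kernel of $D$ contains a nonzero
bounded function $iq$.
\end{example}

\begin{proof}
By \eqref{eq:step}, the conditions $R_0=S_0$ and $R_3=S_3$ amount to
\[
 2S_0=2R_0=y(X_0+X_2)-X_1.
\]
With this substitution, \eqref{eq:ode} for $k=0,1,2$ is a linear system for
$X=(X_0,X_1,X_2)^{\mathsf T}$. It is regular on $(0,1)$, and near zero it has
the form
\[
 yX'=\left[\begin{pmatrix}-1&0&0\\0&1&0\\-5&0&-3\end{pmatrix}+O(y)\right]X
\]
with analytic coefficients. The largest exponent gives a Frobenius solution
$X=y(0,1,0)^{\mathsf T}+O(y^2)$. Estimate \eqref{eq:gronwall} uses only the
system, so this solution is bounded on $(0,1)$.

Define $q(\xi)=-q(\eta)=S_0(y)$. This function is bounded and nonzero, and
$S_0[q]=R_0[q]=S_0$. Suppose that $S_k[q]=S_k$ and $R_k[q]=R_k$ for some
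$k\le2$. Then the function $X_k$ formed from $q$ and the function $X_k$ just
constructed solve the same scalar equation \eqref{eq:ode}. Their difference
solves $yu'=-(k+1+O(y))u$ and lies in $L^2$, so it vanishes. By induction,
$R_3[q]=S_3[q]$. Lemma~\ref{lem:trace} gives $D(iq)=0$.
\end{proof}

\section{Conclusion}

The parity of $k_2-k_1$ decides whether the linearized spectral map has
closed range, and the boundary condition governs its kernel. For odd
differences this yields the complete criterion \eqref{eq:criterion}. The MIT
bag condition always gives local uniqueness, while $Z_2(1)=0$ gives it only
for consecutive angular momenta.

For even differences, divided differences recover a lower bound in
$L^2(x^{-2}dx)$, and with it uniqueness near zero in that space. Whether the
weight can be removed for $\beta\ne\pi/2$ is left open, as is uniqueness for
large potentials in the bag model.

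\end{document}
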